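# Rogue Waves Single Out the Cubic Power Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which one-dimensional nonlinear Schrödinger (NLS) models $iu_t+\frac12u_{xx}+f(|u|^2)u=0$ support a wave that is localized in both space and time on an unstable background of density $\rho_0$. We prove that such a wave can exist only if $4f''(\rho_0)+\rho_0f'''(\rho_0)=0$, and that the strength of its algebraic tail is quantized. For $f(\rho)=\rho^\delta$ with $\delta>0$, an analogue of the Peregrine soliton therefore exists if and only if $\delta=1$. None exists for the nonpolynomial Schrödinger equation (NPSE) of cigar-shaped condensates. No symmetry, smallness, or proximity to the integrable limit is assumed.

## I. Motivation and Background

The Peregrine soliton [1] is the standard model of a rogue wave. It is a rational solution of the cubic NLS equation that rises from a uniform state and returns to it. It also describes the first spikes formed by a broad focusing pulse [2], and it has been observed in optical fibers, water tanks and atomic condensates; see the review [3].

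The models used in these settings are often not cubic. Charalampidis, Cuevas-Maraver, Frantzeskakis and Kevrekidis [4] found numerically that Gaussian data produce Peregrine-like peaks for the nonlinearity $|u|^{2\delta}u$ and for the NPSE [5]. They asked whether the Peregrine solution itself has a counterpart for $\delta\ne1$. Ward, Kevrekidis and Whitaker [6] continued it numerically in $\delta$ on a periodic space-time box and concluded that it persists, although they noted ripples on the background. Related computations exist for Lee–Huang–Yang nonlinearities [7].

The closest rigorous results leave this question open. Hennig *et al.* [8] compare integrable and nonintegrable evolutions over finite times. Alejo and Corcho [9] exclude time-periodic breathers in certain regimes by virial identities. Liu, Wei and Yang [10] classify the decaying solutions of a Boussinesq equation and find a quantization by triangular numbers, but that equation is integrable. The classical rigidity theorems for the sine-Gordon breather [11] concern perturbations of a known solution.

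Here we answer the question of [4] in the negative, for every $\delta\neq1$ and for waves of any shape and height. In Section II we state the result and show that a localized wave extends holomorphically to wide sectors in $x$. In Section III we follow it toward the complex characteristic $x=it$, where it obeys the Korteweg–de Vries (KdV) equation. The width of the sectors forces a reflection coefficient to vanish. This quantizes the tail and forbids a logarithm that would otherwise occur at sixth order in the far field. Section IV treats condensate models, and Section V lists remaining questions.

Several tools are borrowed. Inner equations near complex singularities were used for breathers by Segur and Kruskal [12]. Logarithms signal nonintegrability in the Painlevé test [13], and finite-order obstructions to integrability appear in [14]. We use a norm of Duchon–Robert type [15], Sawyer's subtraction of Taylor polynomials from a kernel [16], and the squared eigenfunctions of KdV [17].

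## II. Analytical Considerations

### A. The models and the main result

We consider
$$iu_t+\tfrac12u_{xx}+f(|u|^2)u=0. \tag{1}$$
Here $f$ is real, $u\mapsto f(|u|^2)u$ is locally Lipschitz, and $f$ is analytic near $\rho_0>0$ with $f'(\rho_0)>0$. Write $\rho=|u|^2$, $j=\operatorname{Im}(\bar uu_x)$ and $r^2=x^2+t^2$.

A *rogue wave* on the background $\rho_0$ is a classical solution on $\mathbb R^2$, smooth outside a disc and not a plane wave, such that for some $b>1$
$$\rho-\rho_0,\ \rho_x,\ j\ \text{ and their first derivatives are } O(r^{-b})\text{ as }r\to\infty. \tag{2}$$
The Peregrine soliton and its higher-order relatives satisfy (2) with $b=2$. We may assume $b\le2$.

**Theorem.** *If (1) has a rogue wave on the background $\rho_0$, then*
$$4f''(\rho_0)+\rho_0f'''(\rho_0)=0. \tag{3}$$
*Moreover $\alpha=\frac32+\frac{\rho_0f''(\rho_0)}{2f'(\rho_0)}$ is nonzero. In units where $\rho_0=f'(\rho_0)=1$, there is an integer $n\ge1$ such that*
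$$\rho-1=\frac{3n(n+1)}{2\alpha}\,\frac{t^2-x^2}{r^4}+O(r^{-3}). \tag{4}$$

For $f=\rho^\delta$, the left side of (3) is $\delta(\delta-1)(\delta+2)\rho_0^{\delta-2}$. Together with Peregrine's solution this gives the following.

**Corollary.** *For $\delta>0$, the equation $iu_t+\frac12u_{xx}+|u|^{2\delta}u=0$ has a rogue wave if and only if $\delta=1$.*

### B. Reduction to a scalar equation

Rescale $u,x,t$ so that $\rho_0=f'(1)=1$. Put $\eta=\rho-1$ and
$$\Pi(\eta)=\int_1^{1+\eta}\rho f'(\rho)\,d\rho=\eta+p_2\eta^2+p_3\eta^3+\cdots .$$
Then $\alpha=1+p_2$, and (3) says that
$$\Gamma:=3p_3+2p_2-1=\tfrac12\big(4f''(1)+f'''(1)\big)$$
vanishes. Mass and momentum conservation read $\eta_t+j_x=0$ and $j_t+S_x=0$, with
$$S=\frac{j^2+\eta_x^2/4}{1+\eta}-\tfrac14\eta_{xx}-\Pi(\eta).$$
Outside a disc there is thus a real, possibly multivalued, potential with $\Phi_{xx}=\eta$, $\Phi_{xt}=-j$ and $\Phi_{tt}=S$. With $Y=(\eta,\eta_x,j)$, it satisfies
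$$P\Phi:=\Phi_{tt}+\Phi_{xx}+\tfrac14\Phi_{xxxx}=Q(Y):=\frac{j^2+\eta_x^2/4}{1+\eta}-\Pi(\eta)+\eta. \tag{5}$$
The function $Q$ is analytic and $O(|Y|^2)$ near $0$. For the Peregrine soliton, $\Phi=\log(r^2+\frac14)$.

### C. Continuation to complex $x$

**Lemma 1.** *Let $|c|\le\frac34$ and $\Theta=\frac\pi2-\arctan|c|$. For large $X$ and all real $t$, $Y(\cdot,t)$ extends holomorphically to the sector $|\arg(x-ct-X)|<\Theta-CX^{-b}$. The extension is jointly continuous and satisfies $|Y|\le CX^{-b}$.*

*Proof.* Use the coordinates $(\xi,t)$ with $\xi=x-ct$, and take the Fourier transform in $t$. For $\omega\ne0$, Eq. (5) becomes $p(\partial_\xi)\hat\Phi=\hat Q$, where
$$p(\lambda)=(i\omega-c\lambda)^2+\lambda^2+\lambda^4/4 .$$

*The roots.* The real quartic $4p(ik)$ has a positive and a negative root and no cubic term. It therefore factors as $(k^2-2ak+n)(k^2+2ak-m)$ with $m,n>0$ and
$$mn=4\omega^2,\qquad a(m+n)=4c\omega,\qquad m=n+4(1+c^2)-4a^2 .$$
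Hence $a^2=4c^2mn/(m+n)^2\le c^2$, so $m\ge n+4$ and
$$a^2/n\le4c^2/(m+2n)\le c^2<\tfrac34 .$$
This gives $m+2n=3n-4a^2+4(1+c^2)\ge4(1+c^2)$, and so $a^2/n\le c^2/(1+c^2)$.

Thus $p$ has two roots $\lambda_1,\lambda_2$ of size $|\omega|\langle\omega\rangle^{-1/2}$ with
$$|\arg(-\lambda_1)|,\ |\arg\lambda_2|\le\arctan|c|. \tag{6}$$
The other roots $\lambda_3,\lambda_4$ are imaginary, of opposite signs and of size $\langle\omega\rangle^{1/2}$.

*The modes.* We have $\hat Y=\mathbf m(\partial_\xi)\hat\Phi$ with $\mathbf m(\lambda)=(\lambda^2,\lambda^3,-\lambda(i\omega-c\lambda))$. Put $p^{i}(\lambda)=p(\lambda)/(\lambda-\lambda_i)$, $R_i=\mathbf m(\lambda_i)/p'(\lambda_i)$ and $\hat Y_i=R_i\,p^i(\partial_\xi)\hat\Phi$. By Lagrange interpolation and the separation of the roots,
$$Y=\sum_iY_i,\qquad \partial_\xi\hat Y_i=\lambda_i\hat Y_i+R_i\hat Q,\qquad |R_i|\lesssim|\lambda_i|\langle\omega\rangle^{-1/2}\lesssim1. \tag{7}$$
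Moreover,
$$\lambda_ip^i(\partial)=\tfrac14\lambda_i\partial^3+\tfrac14\lambda_i^2\partial^2+(\omega/\lambda_i+2ic)\,\omega\partial+\omega^2 .$$
Hence $|\hat Y_i|\lesssim|\hat Y|+\langle\omega\rangle^{1/2}|\hat\eta|+|\hat S|$. By (2), the norms in $t$ obey
$$\|Y_i(\xi)\|_2\lesssim\xi^{1/2-b},\qquad\|Q(\xi)\|_{H^1}\lesssim\xi^{1/2-2b}.$$
So the modes $i\ge2$ can be integrated from $\xi=\infty$. With $s=\xi-X$ we obtain $Y=Y^0+\mathcal KQ(Y)$, where $\hat Y^0=e^{\lambda_1s}\hat Y_1(X)$ and
$$\widehat{\mathcal KF}=R_1\int_0^se^{\lambda_1(s-s')}\hat F\,ds'-\sum_{i\ge2}R_i\int_s^\infty e^{\lambda_i(s-s')}\hat F\,ds'. \tag{8}$$

Let $\|F\|_A=\int|\hat F|\,d\omega$. We have $\|e^{\lambda_1s}\|_{L^2_\omega}\lesssim s^{-1/2}$ for $s\ge1$, and $\|\langle\omega\rangle^{-1}R_1e^{\lambda_1s}\|_{L^2_\omega}\lesssim(1+s)^{-3/2}$. Duhamel's formula on $[\xi/2,\xi]$ then gives $\|Y_1(\xi)\|_A\lesssim\xi^{-b}$. On $[X,X+s]$ it gives
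$$\|Y^0(s)\|_A\lesssim(X+s)^{-b}+X^{3/2-2b}(1+s)^{-3/2}.$$

*Real $s$.* It follows that $Y^0\to0$, as $X\to\infty$, in the norm
$$\|Y\|_*=\int_0^\infty\|Y\|_A\,ds+\sup_s\big((1+s)\|Y\|_A+\|Y\|_2\big).$$
By (6) and (7), $\|\mathcal KF\|_*\lesssim\int_0^\infty\big((1+s)\|F\|_A+\|F\|_2\big)ds$. Since $Q$ is quadratic at $0$, the Picard iterates converge to a small solution $\tilde Y$. Also,
$$\sup_s\|Y-\tilde Y\|_2\lesssim\sup_s\|Y-\tilde Y\|_2\int_0^\infty\big(\|Y\|_\infty+\|\tilde Y\|_\infty\big)ds .$$
The last integral is small because $b>1$, so $\tilde Y=Y$.

*Complex $s$.* Consider functions holomorphic in $\Sigma=\{|\arg s|<\Theta-\epsilon\}$, with the algebra norm $\int\sup_\Sigma|\hat Y|\,d\omega$. In (8), integrate along $[0,s]$ for $i=1$ and horizontally for $i=2$. For $i=3,4$, use the direction $e^{\pm i\pi/6}$ in which the kernel decays. By Cauchy's theorem this does not change the iterates at real $s$.

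By (6) and (7), $\mathcal K$ now has norm $O(1/\epsilon)$, while $Y^0$ has norm $O(X^{-b})$. The same iterates therefore converge on $\Sigma$ if $\epsilon=CX^{-b}$ with $C$ large. ∎

We use the lemma as follows. Let $x$ lie in the sector $|\arg(x-ct)|<\Theta$, at distance $d$ from its boundary. Taking $X=d/2$ gives
$$|Y(x,t)|\lesssim d^{-b}\quad\text{if}\quad d^{1+b}\ge C|x-ct|. \tag{9}$$
The same holds after the reflection $x\to-x$. The extensions agree on overlaps, which are convex and meet the real axis. The time-integrated conservation laws persist by the identity theorem. Hence the extension is smooth in $t$ and satisfies (5).

## III. Far-Field Results and Discussion

### A. The far-field series and its first logarithm

Fix $c\ne0$. Every distant real point lies at distance $\gtrsim r$ inside one of the four half-planes $\pm x\pm ct>0$. By (9), Cauchy's estimates and the conservation laws, the derivatives of $Y$ of order $k$ are $O(r^{-b-k})$.

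It follows that $\nabla\Phi$ is single-valued and has a limit at infinity, which we set to zero. Also $\Delta\Phi=O(r^{-2b})$, and $\Phi$ differs from a single-valued function by a multiple of the polar angle. Introduce
$$z=t+ix,\qquad\zeta=t-ix,\qquad\partial=\partial_z,\qquad\bar\partial=\partial_\zeta,\qquad D=\partial-\bar\partial,\qquad L=\log z\zeta .$$
Apply the multipole expansion for the exterior Poisson equation repeatedly to (5). Up to an additive constant, this gives an asymptotic series that may be differentiated term by term:
$$\Phi\sim N\log z+\bar N\log\zeta+\sum_{m+n\ge1}c_{mnl}\,z^{-m}\zeta^{-n}L^l. \tag{10}$$
Here $m,n\in\mathbb Z$, and each *degree* $m+n$ carries finitely many terms. At each degree one inverts $\Delta=4\partial\bar\partial$ using
$$\partial\bar\partial\,(z^{-m}\zeta^{-n}L^l)=z^{-m-1}\zeta^{-n-1}(m-\partial_L)(n-\partial_L)L^l, \tag{11}$$
and adds a harmonic term. In particular (2), and hence (9), hold with $b=2$.

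Call $m+3n$ the *weight* of a monomial, so that $\partial$ has weight 1 and $\bar\partial$ has weight 3.

**Lemma 2.** *All weights in the sum (10) are nonnegative, and the terms of weight 0 are positive powers of $\zeta/z^3$. No term of weight below 6 contains $L$. At weight 6, the terms containing $L$ are $L\,(\beta z^{-6}+O(\zeta z^{-9}))$, where*
$$\beta=-\tfrac3{16}\,\Gamma N^2\bar N. \tag{12}$$

*Proof.* With $A=D^2\Phi$ and $B=(\partial^2-\bar\partial^2)\Phi$, Eq. (5) reads
$$E(\Phi):=4\partial\bar\partial\Phi+\tfrac14D^4\Phi+\frac{B^2+\frac14(DA)^2}{1-A}+p_2A^2-p_3A^3+\cdots=0.$$
Let primes denote $\partial$. Sorted by the total weight of the derivatives, $E=E_4+E_6+E_8+\cdots$, where
$$E_4=4\bar\partial\Phi'+\tfrac14\Phi''''+\alpha\Phi''^2,$$
$$E_6=-\bar\partial\Phi'''-4p_2\Phi''\bar\partial\Phi'+\tfrac14\Phi'''^2+(1-p_3)\Phi''^3 .$$
Nonnegativity of the weights follows by induction on the degree.

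We now work modulo weight 11. Let $\Psi$ be the series (10) without $\bar N\log\zeta$ and without the pure powers of $\zeta$. The removed terms enter only through $\ell=\bar\partial^2(\bar N\log\zeta)=-\bar N/\zeta^2$:
$$E(\Phi)\equiv E(\Psi)+\ell\,\big[2(p_2-1)\Psi''-4p_2\bar\partial\Psi'-(1+3p_3)\Psi''^2\big].$$
Put $a=(1-p_2)/2$, $s=a\bar N/\zeta$ and $F=\Psi-s\Psi'$. Since $\bar\partial s=a\ell$,
$$E(\Psi)\equiv(1+s\partial)E(F)+a\ell\,\big[4F''-F''''-4p_2F''^2\big].$$
The terms $\ell F''$ cancel. We eliminate $\ell\,\bar\partial F'$ with the leading equation $E_4=0$ and find
$$E(F)+\ell\,\big[\sigma_1F''''+\sigma_2F''^2\big]\equiv0, \tag{13}$$
where
$$\sigma_1=\tfrac14(3p_2-2),\qquad\sigma_2=3p_2^2-p_2-1-3p_3,\qquad4\alpha\sigma_1-\sigma_2=\Gamma.$$

Call a monomial *plain* if $l=0$ and $n\le0$. By (11), a plain source of degree at least 4 has a plain preimage. The $\ell$ term in (13) has weight at least 10. So, by induction on the degree, all terms of $F-N\log z$ of weight below 6 are plain.

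The weight 0 part of $F$ is $F_0+\zeta F_1+\cdots$, with
$$F_0=N\log z,\qquad F_1=\tfrac1{12}\big(\alpha N^2-\tfrac32N\big)z^{-3}.$$
At weight 6 the terms that are not plain are $G(z)/\zeta$ and $L(\beta z^{-6}+O(\zeta z^{-9}))$. The coefficients of $\zeta^{-2}$ and $\zeta^{-1}$ in (13) give
$$-4G'=\bar N\big(\sigma_1F_0''''+\sigma_2F_0''^2\big),$$
$$-24\beta z^{-7}+\tfrac14G''''+2\alpha F_0''G''=\bar N\big(\sigma_1F_1''''+2\sigma_2F_0''F_1''\big).$$
The first yields $G=\frac1{12}\bar N(\sigma_2N^2-6\sigma_1N)z^{-3}$. The second then becomes
$$-24\beta=\tfrac{\bar N}{12}\Big[(\alpha N^2-\tfrac32N)(360\sigma_1-24\sigma_2N)-(\sigma_2N^2-6\sigma_1N)(90-24\alpha N)\Big].$$
The bracket equals $54(4\alpha\sigma_1-\sigma_2)N^2$, which proves (12). ∎

Until Section III E we assume that the series (10) is not zero. If $N\ne0$, set $J=6$. If $N=0$, let $J\ge1$ be the lowest degree present. The terms of that degree are $c_Jz^{-J}+\bar c_J\zeta^{-J}$ with $c_J\ne0$. The same induction shows that all weights are then at least $J$, and that the weight $J$ part is plain and starts with $c_Jz^{-J}$.

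### B. Approaching the complex characteristic

Apply (9) with $c=-\tan(\pi/12)$, together with its mirror image. For $t>0$ the boundaries of both sectors pass through $x=it$, that is, through $z=0$. Near that point the two sectors cover $|\arg z|<11\pi/12$. Hence $|Y|\lesssim|z|^{-2}$ on
$$\Omega=\{|\arg(z-Ct^{1/3})|<\vartheta,\ |z|<t/2\},\qquad\tfrac{5\pi}6<\vartheta<\tfrac{11\pi}{12},$$
for large $C$.

The expansion (10) and its derivatives also hold in the outer zone $|\arg z|\le\vartheta$, $t/4\le|z|\le t$. Indeed, the remainders are polynomially bounded for complex $x/t$ and decay at arbitrarily high rates for real $x/t$, so the two-constants theorem applies.

Let $q=t/|z|^3$ and $\mu=|z|/t$. Both are bounded on $\Omega$, and
$$|z|^{-m}t^{-n}=q^{(m+n)/2}\mu^{(m+3n)/2},\qquad|L|\lesssim1+|\log q|+|\log\mu|. \tag{14}$$
Let $\Phi^{[M]}$ be the truncation of (10) at degree $M$.

**Lemma 3.** *Given $K$, for $M$ large and all $a,n\ge0$,*
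$$|D^a\bar\partial^n(\Phi-\Phi^{[M]})|\lesssim|z|^{-a}t^{-n}q^K\quad\text{on }\Omega .$$

*Proof.* By Cauchy's estimate, each $D=-i\partial_x$ costs a factor $|z|^{-1}$, after an arbitrarily small change of $C$ and $\vartheta$. We integrate along two kinds of paths, both of which stay in $\Omega$ until they reach $|z|=t/2$. A $\partial$-path is $(z+2\sigma,t+\sigma)$ with $\sigma\ge0$; along it $t$ changes by a bounded factor. A $\bar\partial$-path keeps $z$ fixed and decreases $t$.

First we show that $\bar\partial^n\Phi=O(t^{-n})$ for $n\ge1$. Write (5) as $4\partial\bar\partial\Phi=Q-\frac14D^4\Phi$, where $Q$ depends on $D^2\Phi$, $D^3\Phi$ and $D\bar\partial\Phi$. The right side is $O(|z|^{-4})$. Integration along a $\partial$-path gives the case $n=1$, since $|z|^{-3}\lesssim t^{-1}$.

For $n\ge2$ apply $\bar\partial^{n-1}$. By induction,
$$|\partial\bar\partial^n\Phi|\lesssim|z|^{-4}t^{1-n}+|z|^{-2}|D\bar\partial^n\Phi|.$$
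So a bound $\bar\partial^n\Phi=O(t^{-\gamma})$ improves to $O(t^{-n}+t^{-\gamma-2/3})$. The bound with $\gamma=0$ follows from (5) and Cauchy's estimates. Finitely many steps give the claim.

Now let $e=\Phi-\Phi^{[M]}$, and suppose that $|z|^2|D^2e|+t|\bar\partial e|\lesssim q^k$ for some $k\le K$. This holds for $k=0$. By (14), $E(\Phi^{[M]})=O(|z|^{-4}q^K)$ for large $M$. Subtracting the equations gives $|\partial\bar\partial e|\lesssim|z|^{-4}q^k$.

Integration along a $\partial$-path gives $t|\bar\partial e|\lesssim q^{k+1}$. Integration along a $\bar\partial$-path then gives $|e|\lesssim q^{k+1}$. The endpoint terms are negligible by the outer expansion. By induction $e=O(q^{K+1})$, and interpolation with the derivative bounds above finishes the proof. ∎

### C. The KdV limit

For small dyadic $h$, put $z=Z/h$, $t=\tau/h^3$ and $\Phi^h=\Phi+(N+3\bar N)\log h$. Primes now denote $\partial_Z$ at fixed $\tau$, and $q=\tau/|Z|^3$. Equation (5) becomes
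$$2\Phi'_\tau+\tfrac14\Phi''''+\alpha\Phi''^2=h^2\,\mathcal G(h,\Phi_{\tau\tau},\Phi'_\tau,\Phi'',\Phi'''), \tag{15}$$
where $\mathcal G$ is analytic and vanishes at $\Phi=0$.

For a large constant $d$, let $\mathcal D$ be the union of the half-planes $\mathcal D_\pm=\{\operatorname{Re}(e^{\pm i\pi/3}Z)\ge d\}$. Since $\vartheta>5\pi/6$, the set
$$\mathcal B=\{Z\in\mathcal D,\ |Z|\le h^{-\theta},\ h^\theta\le\tau\le1\}$$
lies in the rescaled $\Omega$ for small $\theta>0$ and small $h$. Its *rim* is the part where $|Z|\ge h^{-\theta}/2$ or $\tau\le2h^\theta$. We write $W\prec h^\gamma$ if, for each $\epsilon>0$, any given derivative of $W$ is $O(h^{\gamma-\epsilon})$ on $\mathcal B$ once $\theta$ is small enough.

Rescaling $\Phi^{[M]}$ in the same way and expanding in $h$ gives a series $\sum h^w\varphi_w$. By Lemma 2, the coefficients with $w\le J$ do not depend on $h$, with one exception. If $N\ne0$, then $\varphi_6$ contains the term
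$$-4\big(\beta Z^{-6}+O(\tau Z^{-9})\big)\log h. \tag{16}$$
By Lemma 3, $\Phi^h\prec1$. Also, $\mu\le h^{2-2\theta}$ on $\mathcal B$. So, if $\theta$ is small and then $M$ is large, Lemma 3 and (14) give
$$\Phi^h=\sum_{w\le k}h^w\varphi_w+O(h^{k+1-\epsilon})\quad\text{where }q\lesssim h^\theta. \tag{17}$$
This holds with derivatives, and in particular on the rim. The next lemma extends it to the interior.

**Lemma 4.** *There are smooth functions $\Phi_0,\dots,\Phi_J,\Phi_*$ on $\mathcal D\times(0,1]$, holomorphic in $Z$, such that*
$$\Phi^h-\sum_{w\le J}h^w\Phi_w-h^J(\log h)\,\Phi_*\prec h^{J+1}.$$
*For any $K$ and large $M$, each differs from the corresponding coefficient in (17) by $O(q^K)$, with derivatives. If $N=0$, only $\Phi_J$ is nonzero.*

*Proof.* We begin with a linear estimate. Suppose $y$ is holomorphic in $Z$ and satisfies
$$y_\tau+\tfrac18y'''+(Vy)'=F\quad\text{on }\mathcal B,$$
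with $V$ uniformly bounded. Suppose $|F|\le B$ on $\mathcal B$ and $|y|,|y'|,|y''|\le B$ on the rim. We claim that
$$|y|\lesssim h^{-2\theta}B\quad\text{on }\mathcal B. \tag{18}$$

Fix one of the half-planes $\mathcal D_\pm$, and put
$$G(Z,\sigma)=\int_0^{e^{\pm i\pi/3}\infty}e^{-kZ+k^3\sigma/8}\,dk .$$
On this ray $k^3<0$. We have $G_\sigma+\frac18G'''=0$ and $G(Z,0)=1/Z$. For $\operatorname{Re}(e^{\pm i\pi/3}Z)\ge0$, integration by parts gives $|\partial_Z^nG|\lesssim(|Z|+\sigma^{1/3})^{-1-n}$.

For interior $Z$ with $|Z|\le h^{-\theta}/2$, consider $\int G(Z-Z_1,\tau-\sigma)\,y(Z_1,\sigma)\,dZ_1$ over the segment $\partial\mathcal D_\pm\cap\{|Z_1|\le h^{-\theta}\}$. At $\sigma=\tau$ it equals $\pm2\pi i\,y(Z,\tau)+O(B)$, by Cauchy's formula. Its $\sigma$-derivative is $\int(GF-G'Vy)\,dZ_1+O(B)$. So the supremum $m(\tau)$ of $|y|$ over the truncated half-plane satisfies
$$m(\tau)\lesssim h^{-\theta}B\,(\tau-h^\theta)^{-1/3}+\int_{h^\theta}^\tau(\tau-\sigma)^{-1/3}m(\sigma)\,d\sigma .$$
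The singular Gronwall inequality gives (18) for $\tau\ge2h^\theta$. Smaller $\tau$ belong to the rim.

Now let $W\prec1$ be $O(h^{1-\epsilon})$ on the rim, with derivatives, and suppose
$$\mathcal L_VW:=2W'_\tau+\tfrac14W''''+2VW''\prec h .$$
Apply (18) to $y=W''$, integrate twice from the rim, and interpolate for the derivatives. This gives $W\prec h$. We use this principle at each order.

At order zero take $W=\Phi^h-\Phi^{h/2}$ and $V=\frac\alpha2(\Phi^h+\Phi^{h/2})''$. The function $V$ is bounded because $\eta=O(|z|^{-2})$. By (15) and (17), $W\prec h$. Summing over dyadic $h$ produces $\Phi_0$ with $\Phi^h-\Phi_0\prec h$.

At order $1\le k\le J$, assume inductively that $A^h=h^{-k}(\Phi^h-\sum_{w<k}h^w\Phi_w)\prec1$. Let $V=\alpha\Phi_0''$. Taylor expansion of (15) gives $\mathcal L_VA^h-f_k\prec h$, where $f_k$ is built from $\Phi_0,\dots,\Phi_{k-1}$ and does not depend on $h$. On the rim, $A^h=\varphi_k+O(h^{1-\epsilon})$.

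If $\varphi_k$ has no $\log h$, take $W=A^h-A^{h/2}$. If it contains (16), take $W=A^h-2A^{h/2}+A^{h/4}$. In both cases $W\prec h$. Summation gives $A^h-\Phi_k\prec h$ or $A^h-\Phi_k-(\log h)\Phi_*\prec h$, respectively.

If $N=0$ and $k<J$, both $f_k$ and $\varphi_k$ vanish. We may then take $W=A^h$ itself, with $V=\frac\alpha2(\Phi^h)''$ when $k=0$, so that $\Phi_k=0$.

Finally, at a point with small $q$, choose two consecutive dyadic values of $h$ just below $q^{1/\theta}$ and compare with (17). The coefficients differ by $O(q^{(1-2\epsilon)/\theta})$, and $\theta$ is arbitrarily small. ∎

### D. The case of algebraic tails

Substitute the expansion of Lemma 4 into (15). The function $U=-\frac43\alpha\Phi_0''$ solves
$$8U_\tau+U'''-6UU'=0,\qquad U|_{\tau=0}=\Lambda Z^{-2},\qquad\Lambda=\tfrac43\alpha N .$$
It is holomorphic and $O(|Z|^{-2})$ on $\operatorname{Re}Z\ge2d$, uniformly for $0\le\tau\le1$. The linearized equation is
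$$8H_\tau+H'''-6(UH)'=0. \tag{19}$$
It is solved by $U'$ and by $\Phi_*''$. It is also solved by $\Phi_J''$ if $N=0$, and by $\Phi_0''$ if $\alpha=0$.

Let $\psi$ solve $\psi''=(1+\Lambda Z^{-2})\psi$, with $\psi\sim e^Z$ as $\operatorname{Im}Z\to-\infty$ on vertical lines in $\operatorname{Re}Z>0$. Define $I_s=\int Z^{-s}\psi^2\,dZ$, taken upward along any such line.

**Lemma 5.** *Suppose (19) has a solution for $0\le\tau\le1$ that is holomorphic and uniformly $O(|Z|^{-2})$ on $\operatorname{Re}Z\ge2d$, with initial value $Z^{-s}$. Then $I_s=0$.*

*Proof.* Work on the line $\operatorname{Re}Z=3d$. For $k\ge1$, let $\chi$ solve $\chi''=(k^2+U)\chi$ with $\chi\sim e^{kZ-k^3\tau/2}$ as $\operatorname{Im}Z\to-\infty$. Its Volterra equation gives $|\chi|\le Ce^{3dk-k^3\tau/2}$.

The function $8\chi_\tau-(2U-4k^2)\chi'+U'\chi$ solves the same ordinary differential equation and tends to zero at the lower end of the line. So it vanishes. Therefore $\phi=\chi^2$ solves $8\phi_\tau+\phi'''-6U\phi'=0$, which is adjoint to (19) [17]. Hence $\int H\chi^2\,dZ$ is conserved.

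At $\tau=0$ we have $\chi=\psi(kZ)$, and the integral equals $k^{s-1}I_s$. At $\tau=1$ it is $O(e^{6dk-k^3})$. Let $k\to\infty$. ∎

If $\Lambda=0$, then $I_s=2^s\pi i/(s-1)!\ne0$ for all integers $s\ge2$. Lemma 5 applied to $\Phi_J''$ excludes $N=0$. Applied to $\Phi_0''$, it excludes $\alpha=0$. Hence $\Lambda\ne0$.

With $\nu^2=\Lambda+\frac14$, we have $\psi=i\sqrt{2Z/\pi}\,K_\nu(Ze^{i\pi})$. The identity $K_\nu(Ze^{i\pi})+K_\nu(Ze^{-i\pi})=2\cos(\pi\nu)K_\nu(Z)$ gives
$$\psi\sim e^Z+\mathsf b\,e^{-Z}\quad(\operatorname{Im}Z\to+\infty),\qquad\mathsf b=2i\cos\pi\nu .$$
Integrate the identities
$$\big(\psi'^2-(1+\Lambda Z^{-2})\psi^2\big)'=2\Lambda Z^{-3}\psi^2,\qquad(\psi\,\partial_\Lambda\psi'-\psi'\,\partial_\Lambda\psi)'=Z^{-2}\psi^2 .$$
This gives $\Lambda I_3=-2\mathsf b$ and $I_2=-2\,\partial_\Lambda\mathsf b$.

Lemma 5 applied to $U'$ gives $I_3=0$. So $\nu$ is a half-integer, and $\Lambda=n(n+1)$ with $n\ge1$. By (10), this proves (4). It also gives $I_2=2\pi i\sin(\pi\nu)/\nu\ne0$.

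The function $\phi=\psi^2$ obeys $\phi'''=4(1+\Lambda Z^{-2})\phi'-4\Lambda Z^{-3}\phi$. Multiplying by $Z^{-s}$ and integrating by parts, we find
$$4s\,I_{s+1}=(s+1)\big[s(s+2)-4\Lambda\big]I_{s+3}.$$
Taking $s=1,3,5$ shows that $I_8\ne0$.

By (16), $\Phi_*''$ has the initial value $-168\beta Z^{-8}$. Lemma 5 therefore forces $\beta=0$. Since $N\ne0$, Eq. (12) gives $\Gamma=0$, which is (3).

### E. The case of rapidly decaying tails

It remains to show that if the series (10) is zero, then $u$ is a plane wave. In this case $\Phi$ and all its derivatives decay faster than any power. Cut $\Phi$ off inside a large disc and apply $P$. The result is a Schwartz function $g$, equal to $Q(Y)$ for $r\ge r_0$. It is orthogonal to every polynomial solution of $Pv=0$.

*Step 1: exponential decay.* We claim that, for all large $\mathsf L$ and all $m\ge m_0$, with $m_0$ independent of $\mathsf L$, the bound
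$$|Y|\le(\mathsf Lm/r)^m\qquad(r\ge r_0) \tag{20}$$
implies the same bound with $m$ replaced by $n=\lfloor1.9m\rfloor$. For $\mathsf L$ large, (20) holds at $m_0$. Iterating, and choosing $\mathsf Lm\in[r/2e,r/e]$, then gives $|Y|\lesssim e^{-\gamma_0r}$ for some $\gamma_0>0$.

To prove the claim, note that interpolation on unit discs gives $|\nabla Y|\lesssim(\sup|Y|)^{0.96}$. Since $Q$ is quadratic and $g$ is Schwartz, (20) yields
$$|g|+|\nabla g|\lesssim\langle r\rangle^{-4}\min\{1,((\mathsf Lm+1)/r)^n\}, \tag{21}$$
uniformly in $\mathsf L$ and $m$.

Use the modes (7) for the cut-off potential, with $|c|=\frac34$. Choose the sign of $c$, and reflect $x$ if necessary, so that the point under consideration has $d:=\frac45\xi\ge\frac35r$. Then
$$\hat Y_1(\xi,\omega)=R_1\iint_{\xi'<\xi}e^{\lambda_1\xi}\,\mathcal E\,g\,d\xi'dt',\qquad\mathcal E=e^{-\lambda_1\xi'-i\omega t'}.$$
By conjugation it suffices to treat $\omega>0$.

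Fix a small $\epsilon$. The root $\lambda_1$ continues analytically to a disc $|\omega|\le\omega_0$, and $i\omega-c\lambda_1=\pm i\lambda_1(1+o(1))$ as $\omega\to0$. Hence, for small $\omega_0$,
$$|\mathcal E|\le e^{\frac45(1+\epsilon)|\omega|r'}\quad\text{on the disc},$$
where $r'$ is the radius of the source point. For real $\omega\in(0,\omega_0]$, the ratio of $-\operatorname{Re}\lambda_1$ to $\frac{16}{25}\omega$ lies in $[1-\epsilon,1+\epsilon]$.

The Taylor coefficients of $\mathcal E$ in $\omega$ are polynomial solutions of $Pv=0$. So for $\omega<\omega_0$ we may replace the kernel by
$$\mathsf K=e^{\lambda_1\xi}\big(\mathbf 1_{\xi'<\xi}\,\mathcal E-T\big),$$
where $T$ is the Taylor polynomial of $\mathcal E$ of degree $n-1$. Put
$$\varrho=(1+\epsilon)(r'+Bn),\qquad\omega_*=5n/(4\varrho),\qquad d_\epsilon=(1-\epsilon)d,$$
where $B$ is a fixed large constant, so that $\omega_*\ll\omega_0$.

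On the circle $|\omega|=\omega_*$ we have $|\mathcal E|\le e^n$. By Cauchy's estimates and the maximum principle, $(n+1)e^n(\omega/\omega_*)^n$ bounds $|\mathcal E-T|$ for $\omega<\omega_*$, and bounds $|T|$ for $\omega\ge\omega_*$. Multiplying by $|e^{\lambda_1\xi}|$ and maximizing over $\omega$ gives at most $(n+1)(\varrho/d_\epsilon)^n$.

The remaining part of $\mathsf K$ is $\mp e^{\lambda_1\xi}\mathcal E$, restricted to $\xi'>\xi$ if $\omega<\omega_*$ and to $\xi'<\xi$ if $\omega\ge\omega_*$. In both cases its modulus is at most
$$e^{n(1-d_\epsilon/\varrho)}\le(\varrho/d_\epsilon)^n .$$
This last bound also holds for the unsubtracted kernel when $\omega\ge\omega_0$, and for the kernels of the modes $i\ge2$, which are supported in $\xi'>\xi$. For these, $r'$ may be replaced by its minimum on the line $\xi'=\text{const}$. Their $\omega$-integrals are then controlled by the $H^1$ norm of $g$ on that line.

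Combining these bounds with (21), we obtain for large $\mathsf L$
$$|Y|\le Cn\Big(\frac{1.01\,(\mathsf Lm+1+Bn)}{d}\Big)^n\le Cn\Big(\frac{1.75\,\mathsf Lm}{r}\Big)^n .$$
For large $m$ we have $n\ge1.85m$, and the right side is at most $(\mathsf Ln/r)^n$. This proves the claim. By interpolation, the derivatives of $Y$ also decay exponentially.

*Step 2: vanishing on a half-plane.* Take $c=0$, so that $\lambda_1=-\kappa(\omega)$, with $\kappa$ analytic and increasing for $\omega>0$. There is $\gamma_1>0$ such that, for any $\epsilon_0>0$ and large $X$, we have $\|Y_1(X)\|_A\le\epsilon_0/2$ and
$$\|Y(X+s)\|_A\le\epsilon_0e^{-\gamma s}\qquad(s\ge0) \tag{22}$$
with $\gamma=\gamma_1$. Suppose (22) holds for some $\gamma\ge\gamma_1$. Then $|Q|\lesssim e^{-1.8\gamma s-0.2\gamma_0|t|}$. Hence
$$\lim_{s\to\infty}e^{\kappa s}\hat Y_1(X+s,\omega)=\hat Y_1(X,\omega)+\int_0^\infty e^{\kappa s}R_1\hat Q\,ds$$
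is analytic on the interval of positive $\omega$ where $\kappa<3\gamma/2$. By Step 1 it vanishes for small $\omega$, so it vanishes on the whole interval.

For these frequencies the first mode can also be integrated from infinity. For the others we keep (8). This gives
$$\|Y(X+s)\|_A\le(\epsilon_0/2+C\epsilon_0^2/\gamma_1)\,e^{-3\gamma s/2}.$$
If $\epsilon_0$ is small, (22) thus holds with $3\gamma/2$ in place of $\gamma$. By iteration, $Y=0$ for $x>X$.

*Step 3: vanishing everywhere.* The gradient of the phase of $ue^{-if(1)t}$ decays rapidly. So for some constant $\theta_0$, the function $w=ue^{-if(1)t}-e^{i\theta_0}$ decays rapidly and vanishes for $x>X$. It satisfies $|iw_t+\frac12w_{xx}|\le C|w|$.

Conjugate $i\partial_t+\frac12\partial_x^2$ by the weight $\mathsf w=e^{\lambda(x-x_0)^2/2}$. The commutator of the symmetric and antisymmetric parts is $-\lambda\partial_x^2+\lambda^3(x-x_0)^2$. Therefore
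$$\lambda^3\|\mathsf w\,v\|_2^2\le\|\mathsf w\,(iv_t+\tfrac12v_{xx})\|_2^2$$
for decaying $v$ supported in $x_0+1\le x\le X$. Apply this to $w$ times a cutoff equal to 1 for $x\ge x_0+2$, and let $\lambda\to\infty$. We get $w=0$ for $x>x_0+2$. Since $x_0$ is arbitrary, $u$ is a plane wave. This completes the proof of the Theorem. ∎

## IV. Consequences for the NPSE and Other Condensate Models

The untrapped NPSE used in [4] has the form (1) with
$$f(\rho)=-\frac{1-\frac32\rho}{\sqrt{1-\rho}}=\tfrac12(1-\rho)^{-1/2}-\tfrac32(1-\rho)^{1/2}.$$
Here $f'$, $f''$ and $f'''$ are positive on $(0,1)$. Condition (3) fails, so the NPSE has no rogue wave at any background density.

For $f=a_1\rho+a_2\rho^\delta$, the left side of (3) is $a_2\delta(\delta-1)(\delta+2)\rho_0^{\delta-2}$. Thus an arbitrarily weak quintic term ($\delta=2$) or Lee–Huang–Yang term ($\delta=\frac12$ or $\frac32$) removes all rogue waves on unstable backgrounds. The same holds for the saturable model $f=\rho/(1+a\rho)$ with $a>0$, where the left side is $-2a(4+a\rho_0)/(1+a\rho_0)^4$.

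More generally, (3) says that $(\rho^4f'')'=0$ at $\rho_0$. Suppose $f$ is analytic on $(0,\infty)$ and bounded near $0$, and that rogue waves exist on a set of unstable backgrounds with a positive accumulation point. Then $f=a_0+a_1\rho+a_2\rho^{-2}$, and boundedness gives $a_2=0$. The model is then the cubic NLS equation, up to a phase rotation.

## V. Conclusions and Future Challenges

Among the focusing power laws, only the cubic one has a wave that is localized in space and time in the sense of (2). For a general nonlinearity, the obstruction can be read off from its second and third derivatives at the background density.

This does not conflict with the Peregrine-like peaks of [4], or with the solutions of [6], which were computed on a finite periodic box. It shows that for $\delta\ne1$ no such profile can be completed to a solution on the whole plane whose tail decays like $r^{-b}$ with $b>1$.

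Several questions remain. Linear radiation decays only like $r^{-1/2}$, so a nonintegrable model could still have a radiating counterpart of the Peregrine soliton. Does it, and are the ripples noted in [6] its tail? Can a noncubic model support a rogue wave at an isolated density where (3) holds, or do later logarithms in (10) exclude this? Finally, is there a similar test for condensate mixtures and for the three-dimensional Gross–Pitaevskii equation in a waveguide?
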